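\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\coef#1{\left\langle#1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Free subgroup numbers: a short proof]{Free subgroup numbers
modulo prime powers: a short proof for the non-periodic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [arXiv:1602.08723], Krattenthaler and M\"uller determine the free
subgroup numbers of a finitely generated virtually free group modulo
prime powers in the cases where these numbers are not ultimately
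periodic. Their theorem expresses the generating function as a
polynomial of bounded degree in one explicit algebraic series. We give
a short proof of this theorem, starting from the classical counting
formula. It needs no matrices, no determinant evaluations, and no
Ansatz. The congruences in terms of binomial coefficients then follow
by Lagrange inversion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Gamma$ be a finitely generated virtually free group, let $m$ be
the least common multiple of the orders of its finite subgroups, and
let $f_\lambda(\Gamma)$ count its free subgroups of index~$\lambda m$.
The behaviour of these numbers modulo powers of a prime~$p$ is governed
by two invariants, the free rank $\mu=\mu(\Gamma)$ and the $p$-rank
$\mu_p(\Gamma)$, both recalled in Section~\ref{sec:back}. By
\cite{KMPeriod}, ultimate periodicity fails precisely if
\begin{equation} \label{eq:hyp}
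\mu_p(\Gamma)=0\quad\text{and}\quad\mu(\Gamma)\ge2.
\end{equation}
Under this hypothesis, M\"uller and Schlage-Puchta \cite{MuPuFree}
showed that the generating function
$F(z)=\sum_{\lambda\ge1}f_\lambda(\Gamma)z^\lambda$ agrees modulo~$p$
with the power series $\Phi(z)$ defined by
\begin{equation} \label{eq:Phi}
\Phi(z)=z\big(\Phi^{p-1}(z)-1\big)^{N},\qquad N=\frac{\mu}{p-1}.
\end{equation}
Powers of $2$ and $3$ were treated for lifts of certain Hecke groups in
\cite{KKM} and \cite[Sec.~16]{KM3}. The general case is due to
Krattenthaler and M\"uller \cite[Theorem~6]{KM}: modulo any
power~$p^\alpha$, the series $F(z)$ is a polynomial in $\Phi(z)$ of
degree less than~$\mu$, whose coefficients are rational functions with
prescribed denominators.

The aim of this note is to give a short proof of that theorem (see
Theorem~\ref{thm:main} in Section~\ref{sec:GF}). The proof in
\cite{KM}, which is the only one we know of, passes from $p^\beta$ to
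$p^{\beta+1}$ by an Ansatz with $\mu$ undetermined coefficients. This
leads to a linear system, whose determinant is evaluated by means of a
block decomposition and a second determinant evaluation; cf.\
\cite[Lemmas~3--5]{KM}. The differential equation into which the Ansatz
is substituted is quoted from \cite[Prop.~2]{MuPuFree}.

Two observations replace these computations. First, the linear system
serves only to invert a single series~$J$. Setting $J=0$ in
\eqref{eq:Phi} eliminates $\Phi$ and exhibits a polynomial in~$z$ that
$J$ divides (see Lemma~\ref{lem:J} in Section~\ref{sec:aux}). Second,
one need not construct approximations to~$F$. If $\cB$ is the ring in
which $F$ is claimed to lie, and $\cC$ arises from $\cB$ by adjoining
$F$ and its derivatives, then the differential equation gives
$\cC=\cB+p\,\cC$. Modulo~$p^\alpha$, this forces $\cC=\cB$. We also
derive the differential equation (see Lemma~\ref{lem:DE}), so that the
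only fact on subgroup numbers which we quote is M\"uller's counting
formula \eqref{eq:Hall}--\eqref{eq:g}.

Several ingredients are not new. The differential equation is due to
M\"uller and Schlage-Puchta. The series~$J$, and its simplification
through multiplication by $\Phi^{p-1}-1$, occur in the proof of
\cite[Lemma~3]{KM}. The difference quotient in Section~\ref{sec:GF} is
the usual device for proving uniqueness in Hensel's lemma, and the
passage to $\cC=\cB$ is the nilpotent case of Nakayama's lemma.

In Section~\ref{sec:main}, we extract coefficients as in \cite{KM} and
obtain the binomial congruences and the recurrence of
\cite[Sec.~6]{KM}. The wording of these congruences needs small
corrections, which are explained in Remark~\ref{rem:corr}. The
structural description of the groups satisfying \eqref{eq:hyp} in
\cite[Sec.~3]{KM} is a separate result, which we neither use nor
reprove.

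\section{Some preliminaries on free subgroup numbers}
\label{sec:back}

Write $\Gamma$ as the fundamental group of a finite connected graph of
finite groups $(\Gamma(-),X)$, with vertex set~$V$ and set of geometric
edges~$E$; cf.\ \cite{Serre}. Then $m$ is the least common multiple of
the orders $|\Gamma(v)|$, $v\in V$. For a positive integer~$k$, put
$$
\zeta_k=\big|\{e\in E:|\Gamma(e)|\text{ divides }k\}\big|
-\big|\{v\in V:|\Gamma(v)|\text{ divides }k\}\big|.
$$
This number depends only on $\gcd(k,m)$. With $\varphi$ denoting
Euler's function, the {\it free rank} and the {\it $p$-rank} of
$\Gamma$ are
$$
\mu=1+\sum_{\kappa\mid m}\varphi(m/\kappa)\zeta_\kappa
=1+\sum_{k=1}^m\zeta_k
\quad\text{and}\quad
\mu_p(\Gamma)=1+\sum_{p\mid\kappa\mid m}\varphi(m/\kappa)\zeta_\kappa.
$$
As is well known, $\zeta_m=|E|-|V|\ge-1$, while $\zeta_k\ge0$ for
$k<m$. (Root a spanning tree at a vertex whose group has order not
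dividing~$k$, and map each other vertex to the edge leading towards the
root.) Therefore
\begin{equation} \label{eq:P}
P(x)=(x+m)\prod_{k=1}^m(x+k)^{\zeta_k}
\end{equation}
is a monic polynomial of degree~$\mu$ over the integers.

Let $\theta=z\frac{d}{dz}$. By \cite[Cor.~1 and Prop.~3]{MuDiss} (see
also \cite[Sec.~2]{KMPeriod}), we have
\begin{equation} \label{eq:Hall}
F=\frac{m\,\theta G}{G},\qquad
G(z)=\sum_{\lambda\ge0}g_\lambda z^\lambda,
\end{equation}
where
\begin{equation} \label{eq:g}
g_\lambda=\frac{\prod_{e\in E}c_\lambda(|\Gamma(e)|)}
{\prod_{v\in V}c_\lambda(|\Gamma(v)|)},\qquad
c_\lambda(h)=(\lambda m/h)!\,h^{\lambda m/h}.
\end{equation}
Since $c_\lambda(h)$ is the product of the multiples of $h$ in
$\{1,\dots,\lambda m\}$, Equation~\eqref{eq:g} says that
$g_\lambda=\prod_{k=1}^{\lambda m}k^{\zeta_k}$. Hence
$m(\lambda+1)g_{\lambda+1}=P(m\lambda)g_\lambda$, that is,
\begin{equation} \label{eq:G}
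m\,\theta G=z\,P(m\theta)\,G.
\end{equation}

\section{Auxiliary results}
\label{sec:aux}

This section contains the two facts needed for
Theorem~\ref{thm:main}, one about $F$ and one about~$\Phi$. From now on
we assume \eqref{eq:hyp}, and we write
$$
Q(x)=(x^{p-1}-1)^N,\qquad N=\mu/(p-1).
$$

\begin{lemma} \label{lem:DE}
The number $N$ is an integer, and $F-zQ(F)\in p\,\cS$, where
$\cS=\Z[z,F,\theta F,\theta^2F,\dots]$.
\end{lemma}

\begin{proof}
We have $p\mid m$, since otherwise $\mu_p(\Gamma)=1$. Thus
$\mu_p(\Gamma)$ counts the factors $x+k$ of $P(x)$ with $p\mid k$, and
so there are none. Multiplication of $k$ by a unit modulo~$m$ does not
change the multiplicity of $x+k$ in $P(x)$, and every non-zero residue
modulo~$p$ lifts to such a unit. Hence the $\mu$ factors of $P(x)$ are
equally distributed over the $p-1$ non-zero residue classes of~$k$
modulo~$p$. It follows that $N$ is an integer and that
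$$
P(x)\equiv\prod_{k=1}^{p-1}(x+k)^N\equiv Q(x)\pmod p.
$$

Now put $F_j=((m\theta)^jG)/G$. By \eqref{eq:Hall}, we have $F_0=1$ and
$F_{j+1}=FF_j+m\,\theta F_j$, so that $F_j\in F^j+p\,\cS$ for all~$j$.
Dividing \eqref{eq:G} by~$G$, we obtain
$F\in zP(F)+p\,\cS=zQ(F)+p\,\cS$.
\end{proof}

Equation~\eqref{eq:Phi} reads $\Phi=zQ(\Phi)$. It determines the
coefficients of $\Phi$ recursively and shows that they are integers.
Applying $\theta$ to it, we get
\begin{equation} \label{eq:J}
J\cdot\theta\Phi=\Phi,\qquad\text{where }J=1-zQ'(\Phi).
\end{equation}

\begin{lemma} \label{lem:J}
In the ring $\Z[z,\Phi]$, the series $J$ divides
$$
\Delta=(1-\mu)^{\mu-1}-\mu^\mu z^{p-1}.
$$
\end{lemma}

\begin{proof}
Put $u=\Phi^{p-1}$. From \eqref{eq:Phi}, we obtain
$$
(u-1)J=(1-\mu)u-1\qquad\text{and}\qquad u=z^{p-1}(u-1)^\mu.
$$
By the first identity, $(1-\mu)u\equiv1$ and $(1-\mu)(u-1)\equiv\mu$
modulo~$J$. The second identity, multiplied by $(1-\mu)^\mu$, therefore
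becomes $(1-\mu)^{\mu-1}\equiv\mu^\mu z^{p-1}$ modulo~$J$.
\end{proof}

\section{The generating function modulo prime powers}
\label{sec:GF}

We can now prove \cite[Theorem~6]{KM}. Congruences between series are
meant coefficientwise. We abbreviate $N+1$ by~$M$, and note that
$M\equiv1-\mu\pmod p$.

\begin{theorem}[\sc Krattenthaler and M\"uller] \label{thm:main}
Let $p$ be a prime, let $\alpha\ge1$, and let $\Gamma$ be a finitely
generated virtually free group satisfying \eqref{eq:hyp}. Put
$$
Y=\begin{cases}
1,&\text{if }\mu\equiv0,1\pmod p,\\
z^{p-1}-M^{-1},&\text{otherwise.}
\end{cases}
$$
Then $F(z)$ is congruent modulo $p^\alpha$ to a polynomial in $\Phi(z)$
of degree at most $\mu-1$ with coefficients in $\Z[z,z^{-1},Y^{-1}]$.
\end{theorem}

\begin{proof}
We work in the ring of formal Laurent series over $\Z/p^\alpha\Z$.
There, $p$ is nilpotent, and we shall use twice that the sum of a unit
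and a nilpotent element of a commutative ring is a unit. Consider the
subrings
$$
\cB=(\Z/p^\alpha\Z)[z,z^{-1},Y^{-1},\Phi]
\quad\text{and}\quad
\cC=\cB[F,\theta F,\theta^2F,\dots].
$$
It suffices to show that $\cC=\cB$. The degree bound then follows by
division with remainder, because $\Phi$ is a root of $Q(x)-z^{-1}x$,
which is monic of degree $\mu\ge2$.

Modulo~$p$, we have $\Delta\equiv1$ if $\mu\equiv0$, and
$\Delta\equiv-z^{p-1}$ if $\mu\equiv1$. In the remaining case, since
$p-1$ divides~$\mu$, Fermat's little theorem gives
$\Delta\equiv(1-\mu)^{-1}-z^{p-1}\equiv-Y$. Thus $\Delta$ is always a
unit of~$\cB$, and by Lemma~\ref{lem:J} so is~$J$. Now \eqref{eq:J}
shows that $\theta\Phi\in\cB$. Hence $\cB$ and $\cC$ are closed
under~$\theta$.

Let $D(x,y)\in\Z[x,y]$ be the difference quotient $(Q(x)-Q(y))/(x-y)$,
and put $K=1-zD(F,\Phi)\in\cC$. By \eqref{eq:Phi} and
Lemma~\ref{lem:DE},
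\begin{equation} \label{eq:key}
(F-\Phi)\,K=F-zQ(F)\in p\,\cC.
\end{equation}
As $K$ is a power series with constant term~$1$, this shows that
$(F-\Phi)^\alpha=0$. Since $D(\Phi,\Phi)=Q'(\Phi)$, the difference
$K-J$ is a multiple of $F-\Phi$, and so it is nilpotent as well.
Therefore $K$ is a unit of~$\cC$, and \eqref{eq:key} yields
$F\in\Phi+p\,\cC$.

The subring $\cB+p\,\cC$ of $\cC$ thus contains $\cB$ and $F$ and is
closed under~$\theta$, so it equals~$\cC$. Substituting this equality
into itself, we arrive at
\[
\cC=\cB+p\,\cC=\cB+p^2\cC=\dots=\cB+p^\alpha\cC=\cB.\qedhere
\]
\end{proof}

\begin{example} \label{ex:1}
Identity \eqref{eq:key} also produces explicit formulae. The recursion
in the proof of Lemma~\ref{lem:DE} gives
$F_j\equiv F^j+m\binom j2F^{j-2}\theta F$ modulo~$p^2$. Since
$F\equiv\Phi$ and $K\equiv J$ modulo~$p$, we find that
$$
F\equiv\Phi+\frac{z\big(P(\Phi)-Q(\Phi)\big)}{J}
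+\frac{mz\,\Phi\,P''(\Phi)}{2J^2}\pmod{p^2}
$$
for every pair $(\Gamma,p)$ satisfying \eqref{eq:hyp}. For the group in
\cite[Example~9]{KM}, we have $p=2$, $m=30$, $P(x)\equiv(x-1)^{19}$
modulo~$4$, and $(\Phi-1)J\equiv1$ modulo~$2$. The formula reduces to
$F\equiv\Phi+2\Phi^2$ modulo~$4$, in agreement with the result found
there.
\end{example}

\section{The congruences for free subgroup numbers}
\label{sec:main}

It remains to pass from Theorem~\ref{thm:main} to the numbers
$f_\lambda(\Gamma)$. We fix an integer $r\ge0$, write
$\lambda=(p-1)L+r$, and set
$$
B_r(L)=(-1)^{(\mu-1)L}\binom{\mu L+Nr}{L}
=(-1)^{(\mu-1)L}\binom{\frac{\mu\lambda}{p-1}}{\frac{\lambda-r}{p-1}}.
$$
After clearing denominators, the theorem says that
\begin{equation} \label{eq:A}
(1-Mz^{p-1})^sF\equiv A\pmod{p^\alpha}
\end{equation}
for some $A\in\Z[z,z^{-1},\Phi]$ and some integer~$s$. We may take
$s=0$ if $\mu\equiv0,1\pmod p$, and $s\ge1$ otherwise.

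\begin{lemma} \label{lem:coef}
For each $A\in\Z[z,z^{-1},\Phi]$ there is a rational function
$R\in\Q(x)$, with no pole at a non-negative integer, such that
$\coef{z^\lambda}A=R(L)B_r(L)$ for all sufficiently large~$L$.
\end{lemma}

\begin{proof}
By linearity, let $A=z^a\Phi^i$. If $i=0$, or if
$a+i\not\equiv r\pmod{p-1}$, we may take $R=0$, since $\Phi/z$ is a
series in~$z^{p-1}$. Otherwise, put $n=\lambda-a$ and
$\ell=(n-i)/(p-1)$. For $n\ge i$, Lagrange inversion
\cite[Theorem~5.4.2]{Stanley} gives
$$
\coef{z^\lambda}A=\frac in\coef{x^{n-i}}Q(x)^n
=(-1)^{Nn-\ell}\,\frac{iN\,(Nn-1)!}{\ell!\,(Nn-\ell)!}.
$$
The numbers $Nn$, $\ell$, and $Nn-\ell$ differ from $\mu L$, $L$, and
$(\mu-1)L$ by integer constants. Hence the quotient of this expression
by $B_r(L)$ is a rational function of~$L$. To locate its poles, read
the factorials as gamma functions. At an integer $L\ge0$ we have
$B_r(L)\ne0$, and $(Nn-1)!$ has a pole only if $n\le0$. In that case
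$\ell<0$, and the pole cancels against that of~$\ell!$.
\end{proof}

\begin{corollary} \label{cor:1}
In the situation of Theorem~{\em\ref{thm:main}}, suppose that
$\mu\equiv0,1\pmod p$. Then there is a rational function $R$ such that,
for all sufficiently large~$L$,
$$
f_\lambda(\Gamma)\equiv R(L)\,B_r(L)\pmod{p^\alpha}.
$$
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:coef} to \eqref{eq:A} with $s=0$.
\end{proof}

\begin{corollary} \label{cor:2}
In the situation of Theorem~{\em\ref{thm:main}}, suppose that
$\mu\not\equiv0,1\pmod p$. Then there are an integer $s\ge1$, a
polynomial~$R_0$, and a rational function~$R$ such that, for all
sufficiently large~$L$,
$$
f_\lambda(\Gamma)\equiv M^LR_0(L)+S(L)\pmod{p^\alpha},
$$
where
$$
S(L)=\sum_{k=0}^LM^k\binom{k+s-1}{s-1}R(L-k)\,B_r(L-k).
$$
For $L\ge s$, this sum satisfies the recurrence
\begin{equation} \label{eq:rec}
\sum_{j=0}^s\binom sj(-M)^jS(L-j)=R(L)\,B_r(L).
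\end{equation}
\end{corollary}

\begin{proof}
Take $A$ and $s$ from \eqref{eq:A} and $R$ from Lemma~\ref{lem:coef}.
With $a_j=\coef{z^{(p-1)j+r}}A$, division of \eqref{eq:A} by
$(1-Mz^{p-1})^s$ gives
$$
f_\lambda(\Gamma)\equiv
\sum_{j\le L}M^{L-j}\binom{L-j+s-1}{s-1}a_j\pmod{p^\alpha}.
$$
Put $h_j=R(j)B_r(j)$ for $j\ge0$ and $h_j=0$ for $j<0$, and split $a_j$
as $h_j+(a_j-h_j)$. The terms $h_j$ contribute $S(L)$. Only finitely
many of the differences $a_j-h_j$ are non-zero, so for large~$L$ they
contribute $M^L$ times a fixed polynomial in~$L$. Finally,
\eqref{eq:rec} follows from
$(1-Mx)^s\sum_{L\ge0}S(L)x^L=\sum_{j\ge0}h_jx^j$.
\end{proof}

\begin{remark} \label{rem:corr}
Corollaries~\ref{cor:1} and \ref{cor:2} correspond to Corollaries~7
and~11 and Proposition~12 of \cite{KM}, with three differences in
wording. The first concerns the rational factor in the summand of
$S(L)$. It is said in \cite[Cor.~11]{KM} to depend only on $L-k$. We
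assert this only of its denominator, which is what is used in the proof
of \cite[Prop.~12]{KM} and found in \cite[Example~13]{KM}. The other
two are the sign in $B_r(L)$ and the exclusion of small~$L$. Both occur
in the examples of \cite{KM} but not in the corollaries there, and
neither can be dropped, as we now show.

(1) Let $\Gamma=C_3*C_3*C_3*C_3$, $p^\alpha=3$, and $r=1$, so that
$\mu=6$. From $F\equiv\Phi$ we get
$f_\lambda(\Gamma)\equiv(-1)^{L+1}\frac1\lambda\binom{3\lambda}L$
modulo~$3$. Take $\lambda=3^j-2$ with $j\ge2$. In base~$3$ we have
$3\lambda=2\dots210$ and $L=1\dots10$, so $3\nmid\binom{3\lambda}L$ by
Lucas' theorem, and $L\equiv j-1$ modulo~$2$. A congruence
$f_\lambda(\Gamma)\equiv\rho(\lambda)\binom{3\lambda}L$ with $\rho$
rational would force $\rho(3^j-2)\equiv(-1)^j$ modulo~$3$. This is
impossible, since $3$-adically the values $\rho(3^j-2)$ either converge
or are unbounded.

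(2) Let $\Gamma=C_2*C_2*C_2$, $p^\alpha=16$, and $r=0$. Here
$P(x)=(x+1)^2$, and \eqref{eq:G} becomes $F=z((1+F)^2+2\theta F)$. Let
$F_+$ and $F_-$ be the even and odd parts of~$F$, and put $W=1-2zF_-$
and $U=(1+F_+)^2+2\theta F_+$. The equation splits into
$F_+W=-\theta W$ and $W^2=1-4z^2U$, whence
$F_+\cdot(1-4z^2U)=2\theta(z^2U)$. As $U$ is an even series, we obtain
in turn $F_+\equiv0$ modulo~$4$, $U\equiv1$ modulo~$8$, and
$F_+\equiv4z^2$ modulo~$16$. Suppose that
$f_\lambda(\Gamma)\equiv\pm\rho(\lambda)\binom{2\lambda}\lambda$
modulo~$16$ for {\it all\/} $\lambda\ge1$, with $\rho$ rational. Then
$\rho(2)$ has $2$-adic valuation~$1$, and so has $\rho(\lambda)$ for
$\lambda=2^j+2$ with $j$ large. For these~$\lambda$, the valuation of
$\binom{2\lambda}\lambda$ is~$2$. This contradicts
$16\mid f_\lambda(\Gamma)$.
\end{remark}

\end{document}
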